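# The Ground State of Supersymmetry Breaking on Quantum Moduli Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ground state of the non-chiral $SU(2)$ model of Izawa, Yanagida, Intriligator and Thomas is determined at small Yukawa coupling $\lambda$. The origin of its pseudo-flat direction was known to be a local minimum, but a deeper minimum in the strongly coupled region $\lambda S\sim\Lambda$ had not been excluded. Meson loops are shown to lower the origin by an amount of order $\lambda^4\Lambda^4\log(1/\lambda^2)$, while the strong dynamics can lower that region only by order $\lambda^4\Lambda^4$. The origin is therefore the global minimum, and $U(1)_R$ is unbroken. The result extends to $SP(N)$ with a generic matrix of Yukawa couplings. Finally, when one coupling is much smaller than the others, the $SU(2)$ potential is computed along the entire pseudo-flat direction and found to be monotonic.

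## 1. Introduction

A quantum constraint on a moduli space can conflict with the equations of motion of gauge singlets, and so break supersymmetry. Izawa and Yanagida [1] and Intriligator and Thomas [2] realized this in an $SU(2)$ theory with four doublets and six singlets $S$. Their argument shows that the vacuum energy is positive, but it does not locate the vacuum. One combination of singlets is pseudo-flat, and Ref. [2] left open whether its minimum lies at zero, at a scale set by the strong dynamics, or at infinity.

Both ends of this direction have since been understood. The potential rises at large $S$ [3,4]. Near the origin the theory is an O'Raifeartaigh model, and Chacko, Luty and Pontón [5] showed that $S=0$ is a local minimum. In between, the quark masses $\lambda S$ are of order the dynamical scale $\Lambda$ and the Kähler potential is unknown. Ref. [5] concluded that a global minimum there could not be excluded without knowing the strongly coupled Kähler terms. To our knowledge the question has remained open.

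Here we settle it for small $\lambda$. The unknown terms need only be bounded, and their dependence on $\lambda$ is fixed by the mass gap of the massive gauge theory. For a small, $\lambda$-independent number $\delta$, we find that the potential increases from the origin out to $\lambda|S|=\delta\Lambda$, and that everywhere beyond

$$
V(S)-V(0)\;\ge\;\frac{5\kappa^4}{32\pi^2}\,\lambda^4\Lambda^4\left(\log\frac1{\lambda^2}-C\right).
\tag{1.1}
$$

The meson normalization $\kappa>0$ and the constant $C$ are incalculable, but neither depends on $\lambda$. For sufficiently small $\lambda$ the ground state is therefore at $S=0$.

Several ingredients are known. The low energy theory is that of [5]. The logarithmic growth of one-loop potentials below the cutoff, and the size of Kähler corrections there, are discussed in general in [6]. The meson-loop potential of this model was used for inflation in [7]. Our power counting is that of chiral perturbation theory [8]. What we add is the comparison of the origin with the region beyond the reach of the low energy theory. The derivation is an asymptotic one in effective field theory, and it rests on the standard properties of supersymmetric QCD listed in section 2.

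In the next section we derive (1.1). In section 3 we treat $SP(N)$ with general couplings. This requires showing that the one-loop potential is monotonic for all values of the pseudo-modulus, extending the local results of [9,10]. In section 4 we find a limit of the $SU(2)$ model in which the whole potential is calculable and metastable minima along it are also excluded. Section 5 contains our conclusions.

## 2. The $SU(2)$ Model

The four doublets form six mesons $M_{ij}=Q_iQ_j$, which obey ${\rm Pf}\,M=\Lambda^4$ [11]. In an orthonormal $SO(6)$ basis the superpotential and constraint are

$$
W=\lambda\sum_{i<j}S_{ij}M_{ij}=\lambda S_aM_a,\qquad M_aM_a=2\Lambda^4,\qquad a=0,\dots,5 .
\tag{2.1}
$$

There is a $U(1)_R$ symmetry with $R(S)=2$ and $R(M)=0$. We take $\lambda$ and $\Lambda$ positive, and normalize the elementary fields at a fixed large multiple of $\Lambda$. As usual, we consider only field values below the Landau pole of $\lambda$.

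The gauge theory sees the singlets only through the quark masses $m=\lambda S$. We use three properties of that theory, with $m$ regarded as a parameter [11,12].

1. For $m=0$ the moduli space is smooth and has a smooth positive Kähler metric. The moduli are the only massless fields.
2. For $m\neq0$ there are supersymmetric vacua only if the mass matrix is invertible. They lie at the points of the moduli space where $m\propto\partial\,{\rm Pf}M/\partial M$, and each has a mass gap.
3. The theory is asymptotically free.

The first two express the absence of extra massless states, which is already assumed in concluding that the model breaks supersymmetry [2].

We first identify the states that can compete for the lowest energy. The singlet kinetic term is $m^\dagger m/\lambda^2$, so for $\lambda\to0$ the singlets are a classical background. The energy is then that of the gauge theory in this background, which is non-negative, plus

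$$
\lambda^2|M|^2\;\ge\;V_0\equiv2\lambda^2\Lambda^4 .
\tag{2.2}
$$

Equality holds on the five-sphere of real $M_a$.

Loops cannot overturn (2.2) at large $M$, where the gauge theory is Higgsed at weak coupling. If $Z$ is the singlet block of the Kähler metric, positivity of the metric gives $V\ge\lambda^2M^\dagger Z^{-1}M$. Loops increase $Z$ at most logarithmically, which cannot compensate for the growth of $|M|^2$.

We may therefore restrict $M$ to a compact set, say $|M|^2\le4\Lambda^4$. The gauge theory must also be in one of its supersymmetric vacua to leading order, since any other state costs an energy that does not vanish with $\lambda$. By property 2, all quark masses are then of the same order $|m|$. We divide the range of $|m|$ into three parts, with boundaries $\delta\Lambda$ and $\Lambda/\delta$.

**Small masses.** For $|m|\le\delta\Lambda$ the light fields are the moduli and the singlets. Expand about $M_0=\sqrt2\Lambda^2$, and write the other five mesons as $\kappa\Lambda\phi$, with $\phi$ canonically normalized. By property 1, $\kappa$ is a finite positive number belonging to the theory with $\lambda=0$. Let $X=S_0$, and let $Y$ denote the other five singlets. After rephasing $\phi$ and $Y$,

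$$
W=fX+\tfrac12AX\phi^2+m_0Y\phi+\dots,
\tag{2.3}
$$

$$
f=\sqrt2\lambda\Lambda^2,\qquad A=\frac{\lambda\kappa^2}{\sqrt2},\qquad m_0=\lambda\kappa\Lambda .
$$

Note that $fA=m_0^2$. Up to $SO(6)$ rotations, the tree level minima form the valley $\phi=Y=0$, with $X$ arbitrary.

The corrections are organized by the small parameter

$$
p^2=\lambda^2+|m|^2/\Lambda^2 .
$$

We count derivatives and masses as order $p$, and superspace derivatives $D_\alpha$ as order $p^{1/2}$. Order $p$ corrections to the Kähler potential, such as $m$ or $D^2M$ times a function of $M$ and $M^\dagger$, violate $U(1)_R$. The first allowed local corrections are $\int d^4\theta$ of $m^\dagger m$, $mD^2M$, and similar terms, multiplied by such functions. They enter at the same order as one loop.

On the valley the meson auxiliary fields vanish, and the only supersymmetry breaking is $F_m=-\lambda f$. The local corrections just listed then contribute a constant times $|F_m|^2$, independent of $X$. All higher corrections are also $D$ terms, and so contain at least the factor $|F_m|^2\sim\lambda^4\Lambda^4$. Thus

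$$
V=V_0+V_1(X)+c\,\lambda^4\Lambda^4+\mathcal R,\qquad \mathcal R={\cal O}(\lambda^4\Lambda^4p^2\log^2p),
\tag{2.4}
$$

where $V_1$ is the one-loop potential cut off at $\Lambda$, and $c$ is independent of $\lambda$ and $X$. The remainder includes two-loop graphs and the displacement of the massive fields from the valley.

To compute $V_1$, integrate out $Y$ at Euclidean momentum squared $t=m_0^2u$. The inverse propagators of the two real components of each $\phi$ become $m_0^2(\Delta\pm1)$, where

$$
\Delta=1+u+\frac{zu}{1+u},\qquad z=\frac{A^2|X|^2}{m_0^2}=\frac{\kappa^2|X|^2}{2\Lambda^2}.
\tag{2.5}
$$

The fermions cancel the scalar determinant at $f=0$, so

$$
V_1=\frac{5m_0^4}{32\pi^2}\int_0^{\Lambda^2/m_0^2}du\;u\,\log\left(1-\frac1{\Delta^2}\right).
\tag{2.6}
$$

At the origin the integrand falls as $-1/u$, and therefore

$$
V(0)=V_0-\frac{5m_0^4}{32\pi^2}\log\frac1{\lambda^2}+{\cal O}(\lambda^4\Lambda^4).
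\tag{2.7}
$$

The derivative of (2.6) converges, and the cutoff can be removed at a cost of order $\mathcal R$:

$$
\frac{dV_1}{dz}=\frac{5m_0^4}{16\pi^2}\int_0^\infty\frac{u^2\,du}{(1+u)\,\Delta(\Delta^2-1)}\;\ge\;\frac{5m_0^4}{256\pi^2(1+z)} .
\tag{2.8}
$$

For the inequality we kept only $u\ge1+z$, where $\Delta\le2u$ and $u/(1+u)\ge\frac12$. As a check, the integral equals $2\log2-1$ at $z=0$, reproducing the mass found in [5].

By $U(1)_R$, the remainder depends on $X$ only through $z$. Since $p^2\sim\lambda^2(1+z)$, the same power counting gives

$$
(1+z)\frac{d\mathcal R}{dz}={\cal O}(\lambda^4\Lambda^4p^2\log^2p).
$$

This is smaller than (2.8) allows once $\delta$ and $\lambda$ are small. We fix such a $\delta$, independently of $\lambda$. The potential then increases strictly with $|X|$ throughout the first region.

**Intermediate masses.** For $\delta\Lambda\le|m|\le\Lambda/\delta$ the gauge theory is strongly coupled. It is, however, gapped, and the gap is independent of $\lambda$. It can therefore be integrated out entirely, leaving

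$$
W=\Lambda^2\sqrt{2m_am_a},\qquad K=S^\dagger S+k(m,m^\dagger).
\tag{2.9}
$$

The function $k$ is a property of the gauge theory alone. Singlet exchange changes it at order $\lambda^2$. Since $F_m={\cal O}(\lambda^2)$, these changes and all terms with more superspace derivatives affect the potential only at order $\lambda^6$. With $M=\partial W/\partial m$,

$$
V=\lambda^2|M|^2-\lambda^4\chi+{\cal O}(\lambda^6),\qquad \chi=M_a^*\,\frac{\partial^2k}{\partial m_a\,\partial m_b^*}\,M_b .
\tag{2.10}
$$

Although $\chi$ cannot be computed, it is bounded. It is the connected two-point function, at zero momentum, of the meson operator $M_a^*\,(QQ)_a$. Its spectral integral $\int d\sigma\,\rho(\sigma)/\sigma$ begins at the gap, so it has no infrared divergence. By property 3, its ultraviolet divergence is just the singlet wavefunction renormalization, which has already been subtracted.

Hence $\chi$ is finite and continuous on this region. The region is compact and does not depend on $\lambda$. It follows that

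$$
V\ge V_0-C_1\lambda^4\Lambda^4
\tag{2.11}
$$

for some $\lambda$-independent constant $C_1$.

**Large masses.** For $|m|\ge\Lambda/\delta$, with $\delta$ small enough, the quarks decouple at weak gauge coupling $g$. The superpotential (2.9) is homogeneous of degree one, so $M$ is constant along each ray in $m$. Along the ray the potential changes only through the singlet metric [3,4]:

$$
V=\lambda^2M^\dagger Z^{-1}M,\qquad \frac{dZ}{d\log|m|^2}=-\frac{\lambda^2}{8\pi^2}\left[1+{\cal O}(g^2,\lambda^2)\right].
\tag{2.12}
$$

In the second equation $\lambda$ includes the quark wavefunction factors at the scale $m$. Since $Z$ decreases, $V$ increases along every ray. The bound (2.11), which holds at $|m|=\Lambda/\delta$, therefore holds for all larger masses.

Subtracting (2.7) from (2.11) gives (1.1). Together with the monotonicity at small masses, this shows that **for all sufficiently small $\lambda$ the global minimum is at $S=0$**. The ground state breaks $SO(6)$ to $SO(5)$ and preserves $U(1)_R$.

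The logarithm in (1.1) has a simple origin. At $S=0$ the mesons have mass of order $\lambda\Lambda$, and they lower the energy at every scale between this mass and $\Lambda$. At $\lambda S\sim\Lambda$ that range of scales is absent.

## 3. $SP(N)$ Generalizations

Consider $SP(N)$, where $SP(1)=SU(2)$, with $2N+2$ fundamentals. The mesons obey ${\rm Pf}\,M=\Lambda^{2N+2}$, and the three properties listed above continue to hold [13]. The moduli space has complex dimension $d=N(2N+3)$. Arrange the independent mesons and the singlets into vectors of length $d+1$, and take

$$
W=\lambda\,S^TyM ,
\tag{3.1}
$$

with $y$ a fixed invertible matrix.

The leading potential is $\lambda^2h(M)$, where $h=|yM|^2$. It attains a minimum $h_0>0$ on the moduli space. We assume that the minima are non-degenerate, apart from directions generated by flavor symmetries.

This assumption holds for $y=1$, where the minima have all skew eigenvalues of equal magnitude. It also holds for almost every $y$. Indeed, the vector $M$ is never tangent to the moduli space, so a variation of $y^\dagger y$ can change $dh$ arbitrarily at any point. Sard's theorem then shows that $h$ is generically a Morse function.

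Let $M_*$ be a minimum, and let $\phi$ be Kähler normal coordinates about it. Let $X$ be the singlet along $(yM_*)^*$, and $Y$ the orthogonal singlets. Stationarity of $h$ removes the term $X\phi$, leaving

$$
W=fX+\tfrac12X\phi^TA\phi+Y^TB\phi+{\cal O}(X\phi^3,Y\phi^2),\qquad f=\lambda\sqrt{h_0}.
\tag{3.2}
$$

The $d\times d$ matrices $A$ and $B$ are $\lambda$ times fixed matrices. The curvature of the Kähler metric does not enter at one loop, because the meson auxiliary fields vanish on the valley.

Both matrices are invertible. For $B$ this follows from the invertibility of $y$. For $A$, note that the covector $(yM_*)^\dagger y$ annihilates the tangent space, and so is proportional to $\partial\,{\rm Pf}M$. Differentiating the constraint twice then shows that $A$ is a non-zero multiple of the quadratic form ${\rm Tr}(M_*^{-1}\delta M)^2$, restricted to the tangent space ${\rm Tr}\,M_*^{-1}\delta M=0$. This form is non-degenerate on antisymmetric matrices. The tangent space is the orthogonal complement of the non-null vector $M_*$, so the restriction is also non-degenerate.

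It is known that models such as (3.2) have a local one-loop minimum at $X=0$ [5,9,10]. We need a statement for all $X$. Set $x=|X|^2$. The scalar potential at quadratic order is

$$
|XA\phi+B^TY|^2+|B\phi|^2+f\,{\rm Re}\,\phi^TA\phi .
$$

Integrating out $Y$ at momentum squared $t$ gives the following kernel for $(\phi,\phi^*)$:

$$
\mathcal H=\begin{pmatrix}D&fA^\dagger\\ fA&D^*\end{pmatrix},\qquad D=t+B^\dagger B+xE,\qquad E=t\,A^\dagger(t+B^TB^*)^{-1}A .
\tag{3.3}
$$

At $t=x=0$ this is the Hessian of $\lambda^2h$, which is non-negative. Since $E\ge0$, the kernel is positive for all $t>0$ and all $x$. Equivalently, $\Sigma=f^2A^\dagger(D^*)^{-1}A$ obeys $0\le\Sigma<D$. The one-loop potential is

$$
V_1=\frac1{32\pi^2}\int dt\;t\,\log\frac{\det\mathcal H}{\det D\,\det D^*}.
\tag{3.4}
$$

The upper diagonal block of $\mathcal H^{-1}$ is $(D-\Sigma)^{-1}$, and the lower block is its complex conjugate. Hence

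$$
\frac{dV_1}{dx}=\frac1{16\pi^2}\int_0^\infty dt\;t\;{\rm Tr}\,E\left[(D-\Sigma)^{-1}-D^{-1}\right].
\tag{3.5}
$$

The matrix in brackets is at least $D^{-1}\Sigma D^{-1}$, so the integrand is positive. The one-loop potential is thus monotonic, to all orders in $f$.

For a quantitative bound, let $a_-$ and $a_+$ be the smallest and largest eigenvalues of $A^\dagger A$, and let $b$ be the largest eigenvalue of $B^\dagger B$. For $t\ge b+a_+x$ we have

$$
D\le2t,\qquad E\ge \frac{a_-}{2},\qquad \Sigma\ge \frac{f^2a_-}{2t}.
$$

The trace in (3.5) is then at least $d\,f^2a_-^2/16t^3$, and so

$$
\frac{dV_1}{dx}\ge\frac{d\,f^2a_-^2}{256\pi^2\,(b+a_+x)} .
\tag{3.6}
$$

This has the same scaling as (2.8), and dominates the remainder in (2.4) for the same reason. At $x=0$, the large $t$ behavior of (3.4) gives

$$
V(0)=\lambda^2h_0-\frac{f^2\,{\rm Tr}A^\dagger A}{32\pi^2}\,\log\frac1{\lambda^2}+{\cal O}(\lambda^4\Lambda^4).
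\tag{3.7}
$$

The coefficient of the logarithm is $\lambda^4\Lambda^4$ times a strictly positive constant.

The rest of section 2 carries over. At large $M$ a subgroup $SP(k)$ may remain unbroken, with $2k+2$ fundamentals. This is the same theory at lower rank, with a dynamical scale that falls as a power of $|M|$. Its contribution to $Z$ is again only logarithmic, so we may keep $M$ in a compact set.

At intermediate masses the gap gives $V\ge\lambda^2h_0-C_1\lambda^4\Lambda^4$. At large masses $W\propto({\rm Pf}\,m)^{1/(N+1)}$ is again homogeneous of degree one. The leading term of $dZ/d\log|m|^2$ is the negative definite matrix $-N\lambda^2yy^\dagger/8\pi^2$, so the potential rises along each ray.

We conclude that, for every $N$ and every such $y$, the global minimum at sufficiently small $\lambda$ has $S=0$ and unbroken $U(1)_R$.

## 4. Resolving the Strongly Coupled Region

The bound (1.1) leaves room for a metastable minimum at $\lambda S\sim\Lambda$, and it contains unknown constants. Both limitations can be removed in the $SU(2)$ model, without adding fields, by making one Yukawa coupling small:

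$$
W=\lambda\Big(\epsilon^2S_{12}M_{12}+\sum_{(ij)\ne(12)}S_{ij}M_{ij}\Big),\qquad\epsilon\ll1 .
\tag{4.1}
$$

Unequal couplings were considered in [5], and in [14] with a Kähler potential assumed to be canonical. Here we use them to push the mesons to weak coupling, where the Kähler potential is known, as in the calculable chiral models of [15]. We take $\lambda$ small at fixed $\epsilon$.

The constraint implies

$$
h\ge2\epsilon^2|M_{12}M_{34}|+2|M_{13}M_{24}|+2|M_{14}M_{23}|\ge2\epsilon^2\Lambda^4 .
$$

Up to a $U(1)$ flavor rotation, equality holds only at

$$
M_{12}=v^2\equiv\Lambda^2/\epsilon,\qquad M_{34}=\epsilon^2v^2,
\tag{4.2}
$$

with the other mesons zero. Thus $f^2=2\lambda^2\epsilon^2\Lambda^4$, and the valley is $S_{12}=S_{34}=X/\sqrt2$.

Since $v\gg\Lambda$, the gauge group is Higgsed at weak coupling, with $8\pi^2/g^2\simeq2\log(1/\epsilon)$. We now normalize the fields at the scale $v$. The quark masses along the valley are $m_{34}=m\equiv\lambda X/\sqrt2$ and $m_{12}=\epsilon^2m$.

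For $|m|\ll gv$ the moduli have the classical Kähler metric, up to corrections of order $g^2$. Four of them are the components of $Q_3$ and $Q_4$. In the notation of (3.2), each has $|A|=\lambda/\sqrt2$ and $|B|=\lambda v$. The fifth is the fluctuation of $M_{12}=(v+\phi/\sqrt2)^2$, which has $|A|=2\sqrt2\lambda\epsilon^2$ and $|B|=2\lambda\epsilon^2v$. Its contribution to the slope is positive and of relative order $\epsilon^4$.

For the first four moduli $f|A|/|B|^2=\epsilon^2$, so (3.5) may be expanded to lowest order in $\Sigma$. With $z=|X|^2/2v^2$,

$$
\frac{dV}{dz}=\frac{\lambda^2f^2}{8\pi^2}\,I(z)\left[1+{\cal O}(g^2)\right],\qquad I(z)=\int_0^\infty\frac{u^2(1+u)^2\,du}{\left[(1+u)^2+zu\right]^3}.
\tag{4.3}
$$

The function $I$ is positive, with $I(0)=1/3$ and $I\to1/2z$ at large $z$. In particular, the mass of the pseudo-modulus contains no unknown constant:

$$
m_X^2=\frac{\lambda^4\epsilon^3\Lambda^2}{24\pi^2}\left[1+{\cal O}(g^2)\right].
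\tag{4.4}
$$

For $|X|\gg v$ the description (2.10) applies. It depends only on the restriction of $k$ to the ray $(m_{12},m_{34})=(\epsilon^2m,m)$:

$$
V=f^2\left(1-\tfrac12\lambda^2\,\partial_m\partial_{m^*}k\right).
\tag{4.5}
$$

One loop of $Q_3$ and $Q_4$ gives $k=-|m|^2\log|m|^2/8\pi^2$. We now check that all other contributions to the slope of (4.5) are smaller, for every $m$.

For $|m|\lesssim gv$ the theory is weakly Higgsed. The tree level term $2v^2$ in $k$ is constant along the ray and drops out. Higher loops are suppressed by $g^2$. Instantons, and loops involving the mass $m_{12}$, are suppressed by powers of $\epsilon$.

For $|m|\gtrsim gv$ the heavy flavor decouples at weak coupling, and its higher loops give the usual running of $\lambda$. What remains is $SU(2)$ with one flavor, whose mass and dynamical scale are

$$
m_L=\epsilon^2m,\qquad\Lambda_L^5=m\Lambda^4=m_Lv^4 .
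\tag{4.6}
$$

As long as $|m|\le v/\epsilon$, we have $|\Lambda_L/v|^5\le\epsilon$, so this theory is still weakly Higgsed. Its leading Kähler potential is $2Z_Qv^2$, where $Z_Q$ is the wavefunction factor of the light flavor. This depends on $m$ only through the threshold in the gauge coupling, so its second and third derivatives with respect to $\log|m|$ are at most of order $g^4$. The relative correction to the slope is of order $g^4v^2/|m|^2\lesssim g^2$.

For $|m|\ge v/\epsilon$ the one-flavor theory can become strongly coupled. Apart from wavefunction logarithms, its Kähler potential is $|\Lambda_L|^2$ times a fixed function of $|m_L/\Lambda_L|$. This function is smooth because the theory is gapped, and perturbation theory controls it at both ends of its range.

By (4.6), $|\Lambda_L|$ always lies between $v$ and $|m_L|$. The Kähler potential and its logarithmic derivatives are therefore ${\cal O}(v^2+|m_L|^2)$, up to logarithms. Relative to the heavy flavor, their effect on the slope is at most

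$$
\frac{v^2}{|m|^2}+\epsilon^4={\cal O}(\epsilon^2),
$$

up to powers of $\log\epsilon$. In the incalculable region itself, $|m_L|\sim v$, it is of order $\epsilon^4$.

Thus, for all $|X|\gg v$,

$$
\frac{dV}{d\log|X|^2}=\frac{\lambda^2(m)\,f^2}{16\pi^2}\left[1+{\cal O}(g^2)\right],
\tag{4.7}
$$

where $\lambda(m)$ is the running coupling of the heavy flavor. This agrees with the large $z$ limit of (4.3) where the two overlap. Once $\lambda^2\log|X|$ is no longer small, the rise continues by (2.12).

Equations (4.3) and (4.7) give the potential along the whole pseudo-flat direction. It increases monotonically, so the origin is its only minimum. This argument makes no use of the large logarithm in (1.1).

## 5. Conclusions

At small Yukawa coupling, the ground state of the $SU(2)$ and $SP(N)$ models lies at the origin of the pseudo-flat direction. This follows without computing the strongly coupled Kähler potential. The mass gap limits its effect on the energy to order $\lambda^4\Lambda^4$, and the origin lies below the strongly coupled region by a logarithmically larger amount.

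The ground state therefore has no $R$-axion, and a singlet expectation value of the kind contemplated in [2] for gauge mediation can be at most metastable. Ref. [2] also asked for a model which breaks supersymmetry while meeting none of four traditional requirements: chiral matter, no classical flat directions, a dynamically generated superpotential, and a spontaneously broken $U(1)_R$. The $SU(2)$ model was known to violate the first three. Its true ground state is now seen to violate the fourth.

Two questions remain open. For equal couplings we have not determined the constant $C$ in (1.1), so we cannot say numerically how small $\lambda$ must be, and we make no claim for $\lambda$ of order one. We have also not excluded a metastable minimum at $\lambda S\sim\Lambda$ in that case, although section 4 excludes it for hierarchical couplings.
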